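\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\from}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof that surface subgroups realize every finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32; Secondary 20H10, 20F67}
\keywords{Surface subgroups, Kleinian groups, finite quotients, cut and paste}

\begin{document}

\begin{abstract}
Lafont, Rao and Sun recently showed that every subgroup of a finite quotient of a finite covolume Kleinian group is the image of a quasi-Fuchsian surface subgroup. We give a short proof. Starting from two quasi-Fuchsian surface subgroups of the kernel whose limit circles cross, we cut and paste finite covers of the two surfaces, equivariantly under the finite group. The argument involves no good pants estimates, and it treats closed manifolds, cusped manifolds and orbifolds together.
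\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lattice in $\mathrm{PSL}(2,\mathbb C)$ contains many \emph{surface subgroups}, by which we mean copies of the fundamental group of a closed orientable surface of genus at least two. Indeed, any two disjoint closed round discs in the sphere at infinity are separated by the limit circle of a quasi-Fuchsian one. This is the \emph{ubiquity} theorem of Kahn--Markovi\'c~\cite{KM12b} for cocompact lattices, and of Cooper--Futer~\cite{CF19} and Kahn--Wright~\cite{KW21} for the others. It gives no lower bound on the images of these subgroups in a given finite quotient, since the kernel is itself a lattice and might contain all of them. Lafont, Rao and Sun proved that the image can nevertheless be prescribed. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LRS26}}]\label{main}
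Let $\rho\from G\to F$ be an epimorphism from a Kleinian group of finite covolume to a finite group. Every subgroup $A<F$ is the image under $\rho$ of some quasi-Fuchsian surface subgroup $H<G$.
\end{theorem}

By Selberg's lemma, Theorem~\ref{main} reduces to the following special case, in which $G$ may still have torsion.

\begin{theorem}\label{main2}
Let $G$ be a Kleinian group of finite covolume, and let $N\lhd G$ be torsion-free and of finite index. Then some quasi-Fuchsian surface subgroup $H<G$ maps onto $G/N$.
\end{theorem}

The proof in \cite{LRS26} works inside the good pants construction. It adds a new kind of nearly geodesic piece that carries the finite quotient, estimates the geometry of that piece, caps it off using panted cobordism, and extends the Kahn--Wright injectivity theorem to the resulting assemblies. Torsion is then handled through subgroup separability for hyperbolic $3$-manifold groups~\cite{Ago13}. Our only deep input is the statement of the ubiquity theorem, and we apply it only to $N$. The other ingredients are classical, the main ones being Scott's theorem on covers of surfaces and the local-to-global principle for quasigeodesics. Unlike the surfaces of \cite{LRS26}, ours need not be nearly geodesic; Theorem~\ref{main} does not ask for that.

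Here is the idea. The group $G/N$ acts on the manifold $M=\H^3/N$. We choose quasi-Fuchsian surfaces $S$ and $S'$ in $M$ so that $S$ crosses every translate of $S'$. Surfaces that cross have closed curves in common, up to homotopy. We cut finite covers of the translates of $S$ and $S'$ along such curves, and join the pieces into one \emph{connected} surface $\Sigma$ on which $G/N$ acts freely. Near each cut, $\Sigma$ is modeled on one of finitely many annuli, which we call \emph{hinges}. When the cuts are far apart, $\pi_1(\Sigma/(G/N))$ is the required subgroup.

Regluing surfaces along common geodesics with wide collars is a known technique. It was used to count surface subgroups by Masters~\cite{Mas05} for totally geodesic surfaces, by Kahn--Markovi\'c~\cite{KM12a} for nearly geodesic ones, and by Han--Rao--Wan~\cite{HRW26} in cusped manifolds. In \cite[Remark 5.2]{LRS26} it produces further examples once Theorem~\ref{main} is known. Liu--Markovi\'c~\cite{LM15} reglue surfaces to make them connected, and Gitik~\cite{Git99} and Baker--Cooper~\cite{BC08} use separability to combine subgroups along their intersection. Our use of two oppositely oriented copies of one piece is the doubling trick of \cite{KM12b,KW21}. We add two observations to these ideas. An equivariant regluing creates the finite quotient from surface groups that lie in the kernel. Moreover, no control of angles is needed if one cuts along the boundary of the subsurface that carries the whole intersection of the two groups.

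\vspace{6pt}
\noindent\textbf{Organization.}
Section~\ref{sec:pre} collects the known results that we use. Section~\ref{sec:blocks} introduces the two building blocks, hinges and surfaces with prescribed collars. In Section~\ref{sec:construction} we assemble $\Sigma$ and prove Theorem~\ref{main2}, apart from the incompressibility of $\Sigma$, which is checked in Appendix~\ref{sec:incompressible}. Theorem~\ref{main} is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

A Kleinian group is a discrete subgroup of $\mathrm{PSL}(2,\mathbb C)$. We write $S^2=\partial\H^3$. Surfaces and their universal covers carry their path metrics.

\subsection{Quasi-isometric embeddings}

For $\lambda\ge1$, we call a map $u$ between metric spaces a \emph{$\lambda$-quasi-isometric embedding} if
\[
\lambda^{-1}d(x,y)-\lambda\le d(u(x),u(y))\le\lambda\, d(x,y)+\lambda
\quad\text{for all }x,y.
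\]

\begin{theorem}[{Local-to-global principle, \cite[Chapter 3, Theorem 1.4]{CDP90}}]\label{thm:local}
For every $\lambda\ge1$ there are $r(\lambda)>0$ and $\lambda'\ge1$ with the following property. If a path $[0,L]\to\H^3$ is a $\lambda$-quasi-isometric embedding on each subinterval of length at most $r(\lambda)$, then it is a $\lambda'$-quasi-isometric embedding.
\end{theorem}

\subsection{Quasi-Fuchsian surface subgroups}\label{sub:qf}

Recall that a surface subgroup $J$ of a Kleinian group is quasi-Fuchsian if and only if it is convex cocompact, that is, its orbit maps $J\to\H^3$ are quasi-isometric embeddings. For such a $J$, fix a closed oriented hyperbolic surface $S=\wt S/J$ and a smooth $J$-equivariant map $f\from\wt S\to\H^3$. Then $f$ is a Lipschitz quasi-isometric embedding. It extends continuously to an equivariant homeomorphism from $\partial\wt S$ to the limit set $\Lambda$ of $J$, which is thus a Jordan curve. For a second such group $J'$ we write $S'$, $f'$, $\Lambda'$.

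\begin{theorem}[{Ubiquity, \cite{KM12b}, \cite[Theorem 1.1]{CF19}, \cite[Theorem 1.1]{KW21}}]\label{thm:ubiquity}
Let $N$ be a torsion-free Kleinian group of finite covolume. Any two disjoint closed round discs in $S^2$ are separated by the limit set of a quasi-Fuchsian surface subgroup of $N$.
\end{theorem}

In \cite{CF19,KW21} this is phrased for two planes at positive distance; take the planes spanned by the boundaries of two slightly larger discs. We also need two standard facts about limit sets.

\begin{lemma}[see \cite{Tuk94}]\label{lem:pairs}
For a nonelementary discrete group of isometries of $\H^n$ with limit set $L$, the pairs of attracting and repelling fixed points of its loxodromic elements are dense in $L\times L$.
\end{lemma}

The second fact is a case of a theorem of Susskind--Swarup~\cite{SS92}. We recall the usual argument.

\begin{lemma}\label{lem:intersection}
If $J$ and $J'$ are quasi-Fuchsian surface subgroups of the same Kleinian group, then $K=J\cap J'$ is finitely generated and has limit set $\Lambda\cap\Lambda'$.
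\end{lemma}

\begin{proof}
Fix $o\in\H^3$. The closed convex hulls $C$ and $C'$ of $Jo$ and $J'o$ lie within some distance $t$ of these orbits. So each point of $C\cap C'$ is within $t$ of both $ho$ and $h'o$ for some $(h,h')\in J\times J'$. The element $h^{-1}h'$ moves $o$ by at most $2t$, so it takes finitely many values. Two pairs with the same value differ by left multiplication by an element of $K$. Hence $K$ acts cocompactly on the convex set $C\cap C'$, and is finitely generated. This set contains the ray from $o$ to each point of $\Lambda\cap\Lambda'$, so these points are limit points of $K$. The reverse inclusion is clear.
\end{proof}

\subsection{Covers of surfaces}\label{sub:covers}

Let $S=\wt S/J$ be a closed oriented hyperbolic surface, and let $K<J$ be nontrivial, finitely generated and of infinite index. Then $\wt S/K$ is the union of its compact convex core and a finite nonempty family of \emph{funnels}. A funnel has the form $E=U/\langle c\rangle$, where $U$ is a closed half-plane bounded by the axis of $c\in K$, and the open ideal arc of $U$ misses the limit set of $K$. If $K$ is cyclic, the core is a closed geodesic and there are two funnels, one on each side. The \emph{collar} $E(R)$ is the closed $R$-neighborhood of $\partial E$ in $E$.

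\begin{theorem}[Scott \cite{Sco78}]\label{thm:scott}
Let $X\to S$ be a connected cover with $\pi_1(X)$ finitely generated. For every compact subset of $X$, the covering factors as $X\to\widehat S\to S$, where $\widehat S\to S$ is a finite cover and $X\to\widehat S$ is injective on that subset.
\end{theorem}

\section{The building blocks}\label{sec:blocks}

In this section we describe the local model for a cut, and then the pieces that lie between the cuts.

\subsection{The hinge}\label{sub:hinge}

Let $J,J'$ be quasi-Fuchsian surface subgroups of a Kleinian group $G$, and suppose that $g\in G$ satisfies
\begin{equation}\label{eq:cross}
\varnothing\ne\Lambda\cap g\Lambda'\ne\Lambda .
\end{equation}
By Lemma~\ref{lem:intersection}, the group $K=J\cap gJ'g^{-1}$ is finitely generated with limit set $\Lambda\cap g\Lambda'$. It is therefore nontrivial and of infinite index in $J$. Let $E=U/\langle c\rangle$ be a funnel of $\wt S/K$. The open ideal arc of $U$ misses the limit set of $K$, so
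\begin{equation}\label{eq:arc}
f\text{ sends the open ideal arc of }U\text{ into }\Lambda\setminus g\Lambda'.
\end{equation}

Choose the generator $c$ so that $U$ lies to the left of its oriented axis, and put $c'=g^{-1}cg\in J'$. Let $V^+$ and $V^-$ be the closed half-planes of $\wt S'$ to the right and to the left of the oriented axis of $c'$. The two funnels of $\wt S'/\langle c'\rangle$ are $E^\pm=V^\pm/\langle c'\rangle$. The maps $f$ and $gf'$ descend to maps from $E$ and $E^\pm$ to $\H^3/\langle c\rangle$. They send the circles $\partial E$ and $\partial E^\pm$, oriented by $c$ and $c'$, to loops that represent $c$ and are thus freely homotopic.

\begin{definition}
For each sign, join $\partial E$ to $\partial E^\pm$ by a compact Riemannian annulus $Z_E^\pm$, attached by isometries so that the two oriented circles become homotopic. The resulting open annulus
\[
W_E^\pm=E\cup Z_E^\pm\cup E^\pm
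\]
is a \emph{hinge}. It comes with a map $w\from W_E^\pm\to\H^3/\langle c\rangle$, given by $f$ on $E$, by $gf'$ on $E^\pm$, and by a smooth homotopy on $Z_E^\pm$.
\end{definition}

We orient each hinge to agree with $S'$ on $E^\pm$. By our choice of sides, this orientation agrees with that of $S$ on $E\subset W_E^+$, and is opposite to it on $E\subset W_E^-$.

\begin{lemma}\label{lem:hinge}
For each hinge $W$, the lift $\wt w\from\wt W\to\H^3$ is a quasi-isometric embedding.
\end{lemma}

\begin{proof}
We can write $\wt W=U\cup\wt Z\cup V$, where $V=V^\pm$, so that $\wt w$ equals $f$ on $U$ and $gf'$ on $V$. The map $\wt w$ is Lipschitz and $\langle c\rangle$-equivariant. It remains to bound $d(\wt w(x),\wt w(y))$ from below. For $x,y$ both in $U$ or both in $V$, the bound is inherited from $f$ or $f'$, because distance in $\wt W$ is at most distance in the half-plane. The strip $\wt Z$ lies within bounded distance of $U$. So we may assume that $x\in U$ and $y\in V$.

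Let $U_0\subset U$ be the closed region between a ray perpendicular to $\partial U$ and its image under $c$. After applying a deck transformation to both points, we have $x\in U_0$. The ideal points of $U_0$ lie in the open ideal arc of $U$, while $\wt w(V)$ accumulates in $S^2$ only on $g\Lambda'$. By \eqref{eq:arc}, the sets $\wt w(U_0)$ and $\wt w(V)$ have no common accumulation point in $S^2$. Hence all geodesic segments from one set to the other meet a fixed ball of $\H^3$. Indeed, if a sequence of segments leaves every ball, then along a subsequence both endpoints converge to the same point of $S^2$.

Fix $x_0\in U$ and $y_0\in V$. With constants $\mu,C_1,C_2,C_3$ independent of $x$ and $y$, we obtain
\begin{align*}
d(\wt w(x),\wt w(y))
&\ge d(\wt w(x),\wt w(x_0))+d(\wt w(y_0),\wt w(y))-C_1\\
&\ge\mu^{-1}\bigl(d(x,x_0)+d(y_0,y)\bigr)-C_2
\ \ge\ \mu^{-1}d(x,y)-C_3.\qedhere
\end{align*}
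\end{proof}

\subsection{Surfaces with prescribed collars}

The next lemma is purely two-dimensional. It combines Klein's ping-pong with Scott's theorem; compare \cite{BC13} for a related statement about surfaces with boundary.

\begin{lemma}\label{lem:collars}
Let $S=\wt S/J$ be a closed oriented hyperbolic surface. Let $K_1,\dots,K_m<J$, with $m\ge1$, be nontrivial finitely generated subgroups of infinite index, not necessarily distinct. Let $E_1,\dots,E_n$ be all the funnels of $\bigsqcup_j\wt S/K_j$. For every $R>0$, there are a compact connected hyperbolic surface $P$ with geodesic boundary and a local isometry $P\to S$, such that the closed $R$-neighborhood of $\partial P$ is a copy of $\bigsqcup_iE_i(R)$, with the same map to $S$.
\end{lemma}

\begin{proof}
Choose an embedded closed half-plane $D_i\subset E_i\setminus E_i(R)$ and a lift $\wt D_i\subset\wt S$ for each $i$. By Lemma~\ref{lem:pairs}, there are elements $h_i\in J$ with distinct attracting points, such that the repelling point of $h_i$ lies in the open ideal arc of $\wt D_i$. Replace $\wt D_i$ by its image under a high power of $h_i$. The complements $\wt S\setminus\wt D_i$ now have pairwise disjoint closures in $\wt S\cup\partial\wt S$. So $T=\bigcap_i\wt D_i$ is a convex region bounded by the $n$ lines $\partial\wt D_i$, and it coincides with $\wt D_i$ near $\partial\wt D_i$.

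Remove the interiors of the $D_i$ from $\bigsqcup_j\wt S/K_j$, and glue in a single copy of $T$, matching $\partial\wt D_i$ with $\partial D_i$. The result is a connected complete hyperbolic surface $X$ with a local isometry to $S$, hence a cover of $S$. By van Kampen's theorem, $\pi_1(X)$ is finitely generated. The surface $X$ contains the union $Y$ of the $m$ convex cores, together with the collars $E_i(R)$. Since what remains of each funnel is attached to $T$, the set $X\setminus Y$ is connected.

Join the collars to one another by finitely many paths in $X\setminus Y$. By Theorem~\ref{thm:scott}, a compact neighborhood of the union of $Y$, the collars and these paths embeds in a finite cover $\widehat S$ of $S$. The interiors of the collars then lie in a single component of $\widehat S\setminus Y$. Let $P$ be the completion of this component in its path metric.
\end{proof}

\section{Construction of the equivariant closed surface}\label{sec:construction}

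In this section we prove Theorem~\ref{main2}. Let $G$ and $N$ be as in its statement. The finite group $F=G/N$ acts on the left on $M=\H^3/N$, and we regard its elements as cosets in $G$.

\subsection{Two crossing surfaces in \texorpdfstring{$M$}{M}}

\begin{lemma}\label{lem:crossing}
There are quasi-Fuchsian surface subgroups $J,J'<N$ and a representative $g_a$ of each coset $a\in F$, such that $\varnothing\ne\Lambda\cap g_a\Lambda'\ne\Lambda$ for all $a$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ubiquity}, $N$ has a quasi-Fuchsian surface subgroup $J'$. Let $\Omega_1,\Omega_2$ be the components of $S^2\setminus\Lambda'$. We first find representatives $g_a$ and nonempty open sets $O_1,O_2\subset S^2$ with
\[
O_1\subset g_a\Omega_1\quad\text{and}\quad O_2\subset g_a\Omega_2\qquad\text{for all }a\in F.
\]
Start with $O_1=O_2=S^2$ and treat the cosets in turn. Given $a=Ng$, Lemma~\ref{lem:pairs} provides a loxodromic $h\in N$ with attracting point in $O_1$ and repelling point in $g\Omega_2$. For large $k$, the set $h^kg\Omega_1$ meets $O_1$ and the set $h^{-k}O_2$ meets $g\Omega_2$. Put $g_a=h^kg$, and replace each $O_i$ by the nonempty set $O_i\cap g_a\Omega_i$.

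Now shrink $O_1$ and $O_2$ to be connected, and take a round circle that meets both. On its two sides choose disjoint closed round discs, so large that each meets both $O_1$ and $O_2$. Theorem~\ref{thm:ubiquity} gives $J<N$ whose limit set $\Lambda$ separates these discs. Then $\Lambda$ meets $O_1$ and $O_2$, so it has points on both sides of every $g_a\Lambda'$. Being connected, it also meets $g_a\Lambda'$.
\end{proof}

\subsection{Gluing the pieces}

Fix $J$, $J'$ and the $g_a$ as in Lemma~\ref{lem:crossing}, and let $\bar f\from S\to M$ and $\bar f'\from S'\to M$ be induced by $f$ and $f'$. For $a\in F$, put $K_a=J\cap g_aJ'g_a^{-1}$, and let $\E_a$ be the finite nonempty set of funnels of $\wt S/K_a$. For each $E\in\E_a$, Section~\ref{sub:hinge} with $g=g_a$ gives an element $c'_E\in J'$ and two hinges $W_E^\pm$. Since $K_a<N$, each hinge map projects to a map $\bar w\from W_E^\pm\to M$. It is the pullback of $\bar f$ on $E$, and of $a\bar f'$ on $E^\pm$.

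By Lemma~\ref{lem:hinge}, there is a $\lambda$ such that $f$, $f'$ and the lifts of the finitely many hinge maps are all $\lambda$-quasi-isometric embeddings. We set $R=2r(\lambda)$, with $r(\lambda)$ from Theorem~\ref{thm:local}. Note that the hinges are chosen before $R$.

We apply Lemma~\ref{lem:collars} twice with this $R$.
\begin{enumerate}
\item The subgroups $K_a<J$, for $a\in F$, give a connected surface $P\to S$. It has one boundary circle $\partial E$ for each $E\in\bigsqcup_a\E_a$.
\item The subgroups $\langle c'_E\rangle<J'$, for $E\in\bigsqcup_a\E_a$, give a connected surface $Q\to S'$. It has two boundary circles $\partial E^+$ and $\partial E^-$ for each $E$.
\end{enumerate}
For every $b\in F$, take two copies $P_b^+,P_b^-$ of $P$ and one copy $Q_b$ of $Q$. For all $a,b\in F$, all $E\in\E_a$ and both signs, join
\begin{equation}\label{eq:gluing}
\partial E\subset P_b^\pm\qquad\text{to}\qquad\partial E^\pm\subset Q_{ba}
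\end{equation}
by a copy $Z_{E,b}^\pm$ of the annulus $Z_E^\pm$, attached as in the hinge $W_E^\pm$. Every boundary circle is used exactly once, so we obtain a closed surface $\Sigma$. Define $u\from\Sigma\to M$ to be the pullback of $b\bar f$ on $P_b^\pm$, the pullback of $b\bar f'$ on $Q_b$, and $b\bar w$ on $Z_{E,b}^\pm$. These maps agree on the circles in \eqref{eq:gluing}. The following properties can be read off from the construction.
\begin{enumerate}
\item[(a)] $\Sigma$ is connected, because $P$ and $Q$ are connected and each $P_b^\pm$ is joined to $Q_{ba}$ for every $a\in F$.
\item[(b)] $\Sigma$ is oriented. We orient $P_b^+$ like $S$, $P_b^-$ oppositely, and $Q_b$ like $S'$; these choices match the orientations of the hinges.
\item[(c)] $\chi(\Sigma)=|F|\,(2\chi(P)+\chi(Q))<0$.
\item[(d)] Left multiplication on the index $b$ defines a free action of $F$ on $\Sigma$ by orientation-preserving isometries, and $u$ is $F$-equivariant.
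\end{enumerate}

The last property that we need is verified in Appendix~\ref{sec:incompressible}.

\begin{theorem}\label{thm:injective}
Any lift $\wt u\from\wt\Sigma\to\H^3$ of $u$ is a quasi-isometric embedding.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
By (a)--(d), $\Sigma/F$ is a closed connected orientable surface of genus at least two. Its fundamental group $\Pi$ acts freely, properly and cocompactly on $\wt\Sigma$ by isometries. Each $\gamma\in\Pi$ covers an element $q(\gamma)\in F$ acting on $\Sigma$, and $q\from\Pi\to F$ is onto because $\Sigma$ is connected.

If $g$ lies in the coset $q(\gamma)$, then by (d) the maps $\wt u\circ\gamma$ and $g\circ\wt u$ are lifts of the same map $\wt\Sigma\to M$. They therefore differ by a unique element of $N$. So the coset $q(\gamma)$ contains a unique element $\phi(\gamma)$ with
\[
\wt u\circ\gamma=\phi(\gamma)\circ\wt u.
\]
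By uniqueness, $\phi\from\Pi\to G$ is a homomorphism. It lifts $q$, so $H=\phi(\Pi)$ maps onto $G/N$.

Fix $x\in\wt\Sigma$. By Theorem~\ref{thm:injective}, the map $\gamma\mapsto\wt u(\gamma x)=\phi(\gamma)\wt u(x)$ is a quasi-isometric embedding of $\Pi$ in $\H^3$. Thus $\ker\phi$ is finite, and it is trivial because $\Pi$ is torsion-free. So $H$ is a surface subgroup whose orbit map is a quasi-isometric embedding, which means that $H$ is quasi-Fuchsian.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G_A=\rho^{-1}(A)$ has finite index in $G$, so it has finite covolume. By Selberg's lemma it has a torsion-free normal subgroup of finite index. Let $N$ be the intersection of this subgroup with $\ker\rho$. Theorem~\ref{main2}, applied to $N\lhd G_A$, gives a quasi-Fuchsian surface subgroup $H$ with $HN=G_A$. Since $\rho(N)$ is trivial, $\rho(H)=\rho(G_A)=A$.
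\end{proof}

\appendix

\section{Incompressibility of the glued surface}\label{sec:incompressible}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Write $r=r(\lambda)$, so that $R=2r$. Let $\wt\sigma\from[0,\ell]\to\wt\Sigma$ be a shortest path of unit speed, with $\ell\le r$. We claim that
\begin{equation}\label{eq:local}
\lambda^{-1}\ell-\lambda\le d\bigl(\wt u\wt\sigma(0),\wt u\wt\sigma(\ell)\bigr)\le\lambda\ell+\lambda.
\end{equation}
The projection $\sigma$ of $\wt\sigma$ to $\Sigma$ is shortest in its homotopy class relative to its endpoints.

\smallskip
\noindent\textbf{Case I.} The path $\sigma$ misses all the annuli $Z_{E,b}^\pm$. Then it is a hyperbolic geodesic in the interior of a copy of $P$ or $Q$. Its image in $S$ or $S'$ lifts to a geodesic segment $\tau$ of length $\ell$ in $\wt S$ or $\wt S'$. The path $\wt u\wt\sigma$ is a $G$-translate of $f\tau$ or $f'\tau$, and \eqref{eq:local} follows from the choice of $\lambda$.

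\smallskip
\noindent\textbf{Case II.} The path $\sigma$ meets some $Z_{E,b}^\pm$. This annulus and the two adjacent collars form a copy in $\Sigma$ of
\[
W_0=E(R)\cup Z_E^\pm\cup E^\pm(R),
\]
the closed $R$-neighborhood of $Z_E^\pm$ in the hinge $W=W_E^\pm$. This copy contains $\sigma$, and $u=b\bar w$ on it. Regard $\sigma$ as a path in $W$, and suppose that a shorter path $\sigma'$ is homotopic to it in $W$ relative to the endpoints. Then $\sigma'$ starts within $r$ of $Z_E^\pm$ and has length less than $r$, so it stays in $W_0$. Since $W$ retracts onto $W_0$, the two paths are homotopic in $W_0$, and hence in $\Sigma$. This contradicts the minimality of $\sigma$. Therefore a lift $\tau$ of $\sigma$ to $\wt W$ has endpoints at distance exactly $\ell$. The path $\wt u\wt\sigma$ is a $G$-translate of $\wt w\tau$, and \eqref{eq:local} again follows from the choice of $\lambda$.

\smallskip
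Any two points of $\wt\Sigma$ are joined by a shortest path, and \eqref{eq:local} applies to all its subpaths of length at most $r$. By Theorem~\ref{thm:local}, $\wt u$ is a $\lambda'$-quasi-isometric embedding along this path. As $\lambda'$ depends only on $\lambda$, the map $\wt u$ is a $\lambda'$-quasi-isometric embedding.
\end{proof}

\end{document}
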